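\documentclass[12pt,british]{article}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S^{2}}
\newcommand{\Bn}{B_n(\St)}
\newcommand{\Gn}{\Gamma_2(B_n(\St))}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\quat}[1][8]{\mathcal{Q}_{#1}}
\newcommand{\dic}[1]{\operatorname{Dic}_{#1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\brak}[1]{\left\{ #1 \right\}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ord}[1]{\lvert #1\rvert}

\newtheoremstyle{theoremm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{theoremm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{remarkk}{}{}{}{}{\scshape}{.}{ }{}
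\theoremstyle{remarkk}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The virtually free subgroups of the sphere braid groups and of their commutator subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{For every $n\geq 3$, we determine which virtually free groups embed in the sphere braid group $\Bn$, and which of them embed in its commutator subgroup. The criteria are expressed in terms of finite rotation groups, and for a finitely generated group they amount to a finite check. One consequence is that the quaternion subgroup of $\Bn$, $n$ even, may be enlarged to a copy of the whole of $B_4(\St)$ if and only if $n\neq 6$. Such a copy exists in the commutator subgroup if and only if $n\equiv 0,2,8,18 \bmod 24$.}
\end{abstract}

\section{Introduction and statement of the main results}\label{sec:intro}

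Braid groups go back to Artin~\cite{A}. The basic properties of those of the sphere were established by Fadell, Gillette and Van Buskirk~\cite{FvB,GVB}, and we begin with the ones that we shall use. Let $n\geq 3$. The group $\Bn$ is the fundamental group of the space $D_n(\St)$ of $n$-element subsets of $\St$. It is obtained from Artin's group, with its usual generators $\sigma_1,\ldots,\sigma_{n-1}$, by imposing the relation $\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2\sigma_{n-2}\cdots\sigma_1=1$. The exponent sum gives a surjection $\xi\colon \Bn\to\Z_{2(n-1)}$ whose kernel is the commutator subgroup $\Gn$. The full twist $T_n=(\sigma_1\cdots\sigma_{n-1})^n$ is the only element of order~$2$, and $\Bn/\ang{T_n}$ is the mapping class group of the sphere with $n$ marked points. By a theorem of Murasugi~\cite{M}, every element of finite order is conjugate to a power of one of
\begin{equation*}
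\alpha_0=\sigma_1\cdots\sigma_{n-1},\qquad \alpha_1=\sigma_1\cdots\sigma_{n-2}\sigma_{n-1}^2,\qquad \alpha_2=\sigma_1\cdots\sigma_{n-3}\sigma_{n-2}^2.
\end{equation*}

Answering a question of R.~Brown, Gon\c{c}alves and Guaschi proved that the quaternion group $\quat$ embeds in $\Bn$ exactly when $n$ is even, and that it embeds in $\Gn$ when $4$ divides $n$~\cite{GG1}. Using work of Stukow~\cite{St}, they went on to classify the finite subgroups of $\Bn$ up to conjugacy, and to decide which of the non-cyclic ones lie in $\Gn$~\cite{GG2}. They later classified the virtually cyclic subgroups, apart from finitely many cases~\cite{GG3}.

The quaternion group also occurs inside larger virtually free groups. The basic example is $B_4(\St)$, which by~\cite{GJM} is an amalgamated product
\begin{equation}\label{eq:b4}
B_4(\St)\cong \quat[16]\ast_{\quat}T^{\ast}
\end{equation}
of the generalised quaternion group of order $16$ and the binary tetrahedral group. The sections constructed by Chen and Salter~\cite{CS} embed this group in $\Bn$ if $n\equiv 4\bmod 24$, or if $n\geq 74$ and $n\equiv 2,10,20\bmod 24$. In this paper, we solve the realisation problem for all virtually free groups and all $n$, both in $\Bn$ and in $\Gn$.

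Let $\SU$ act on $\St=\mathbb{C}P^1$ by rotations, the kernel of the action being $\brak{\pm1}$.

\begin{defn}
An \emph{$n$-model} of a finite group $F$ is a pair $(r,X)$, where $r\colon F\to\SU$ is an injective homomorphism and $X\subset\St$ is an $r(F)$-invariant set of $n$ points. We write $\overline F$ for the resulting group of rotations, and $\Sigma$ for the finite set of \emph{singular} points, those whose stabiliser in $\overline F$ is non-trivial. The orbits outside $\Sigma$ are called \emph{regular}. Two $n$-models $(r,X)$ and $(r',X')$ are \emph{equivalent} if some $u\in\SU$ satisfies $r'=uru^{-1}$ and $u(X\cap\Sigma)=X'\cap\Sigma'$. If $c(F)$ is the number of regular orbits in $X$, the \emph{dimension} of the model is
\begin{equation}\label{eq:dim}
d(F)=\ord{(X\cup\Sigma)/\overline F}-3=
\begin{cases}
n-3 & \text{if $\overline F$ is trivial}\\
c(F)-1 & \text{if $\overline F$ is cyclic and non-trivial}\\
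c(F) & \text{otherwise.}
\end{cases}
\end{equation}
A model of $F$ restricts to a model of any subgroup $H$, so $d(H)$ is also defined.
\end{defn}

A graph of groups $\Lambda$ has vertex groups $G_v$, edge groups $G_e=G_{\bar e}$, and injections $\iota_e\colon G_e\to G_{o(e)}$, where $o(e)$ is the origin of the oriented edge $e$ and $\bar e$ is the opposite edge~\cite{Se}. Our graphs are connected and countable. We say that $\Lambda$ is \emph{reduced} if $\iota_e$ is not surjective whenever $e$ is not a loop. A countable virtually free group $G$ is the fundamental group of a graph of finite groups~\cite{KPS,Sc}. Since the finite subgroups of $G$ have bounded order, there is a maximal subforest all of whose components have finite fundamental group, and collapsing these components makes the graph reduced. A reduced graph of finite groups with fundamental group $G$ will be called a \emph{reduced decomposition} of $G$.

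\begin{defn}
An \emph{$n$-structure} on $\Lambda$ is a choice of an $n$-model of each vertex group such that, for each edge $e$, the two models of $G_e$ induced by $\iota_e$ and $\iota_{\bar e}$ are equivalent. It is \emph{admissible} if for each oriented edge $e$,
\begin{equation}\label{eq:adm}
d(G_e)\geq 1,\quad\text{and}\quad d(H)<d(G_e)\ \text{ for all subgroups }\ \iota_e(G_e)\subsetneq H\subseteq G_{o(e)}.
\end{equation}
\end{defn}

\begin{thm}\label{th:main}
Let $n\geq 3$, let $G$ be a countable virtually free group, and let $\Lambda$ be any reduced decomposition of $G$. Then $G$ embeds in $\Bn$ if and only if $\Lambda$ has an admissible $n$-structure.
\end{thm}

A finite group has finitely many $n$-models up to equivalence, and they are read off from the orbits of the finite rotation groups. So if $G$ is finitely generated, the criterion is a finite check. The second condition in~\eqref{eq:adm} is often automatic, see Lemma~\ref{lem:auto}.

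For the commutator subgroup there is one further obstruction, and it is carried by the quaternion subgroups. Call an $n$-model $(r,X)$ of $F$ \emph{even} if $F$ acts on $X$ by even permutations, no element of $F$ fixes exactly one point of $X$, and $\ord F$ is odd if $n$ is odd. An \emph{oriented quaternion subgroup} of a group is a subgroup isomorphic to $\quat$, together with a cyclic ordering of its three subgroups of order~$4$. If $\ang{u,y}\cong\quat$, we write $Q(u,y)$ for this subgroup with the ordering $\ang u,\ang y,\ang{uy}$.

\begin{defn}
An \emph{$n$-colouring} of a group $G$ is a conjugation-invariant map $\chi$ from the set of its oriented quaternion subgroups to $\Z_2$ such that
\begin{equation}\label{eq:colour}
\chi\bigl(Q(x^{q/4},xy)\bigr)=\chi\bigl(Q(x^{q/4},y)\bigr)+\lfloor n/q\rfloor
\end{equation}
whenever $q\geq 4$ is a power of $2$, $x\in G$ has order $q$, and $y\in G$ satisfies $y^2=x^{q/2}$ and $yxy^{-1}=x^{-1}$.
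\end{defn}

\begin{thm}\label{th:gamma}
Let $n$, $G$ and $\Lambda$ be as in Theorem~\ref{th:main}. Then $G$ embeds in $\Gn$ if and only if $\Lambda$ has an admissible $n$-structure consisting of even models and $G$ has an $n$-colouring.
\end{thm}

These theorems give the following strengthening of the theorem of~\cite{GG1}.

\begin{cor}\label{cor:quat}
Let $n\geq 3$.
\begin{enumerate}[(a)]
\item\label{it:semi} Let $G=\quat\rtimes L$, where $L$ is a non-trivial countable free group, and let $W$ be the image of $L$ in $\operatorname{Out}(\quat)\cong S_3$. Then $G$ embeds in $\Bn$ if and only if $n$ is even, and either $n\neq 6$ or $\ord W\leq 2$. It embeds in $\Gn$ if and only if $n$ is even, $n\neq 6$, and either $n\equiv 0,2\bmod 8$ or $\ord W$ is odd.
\item\label{it:b4} $B_4(\St)$ embeds in $\Bn$ if and only if $n$ is even and $n\neq 6$. It embeds in $\Gn$ if and only if $n\equiv 0,2,8,18\bmod 24$.
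\end{enumerate}
\end{cor}

They also describe what happens when the group is fixed and $n$ varies.

\begin{cor}\label{cor:stable}
Let $G$ be a countable virtually free group. Let $M$ be the maximum, and $\ell$ the least common multiple, of the orders of its finite subgroups.
\begin{enumerate}[(a)]
\item\label{it:some} $G$ embeds in $\Bn$ for some $n\geq 3$ if and only if it has at most one element of order $2$ and admits a homomorphism to $\SU$ with torsion-free kernel. In that case it embeds in $\Gn$ for every multiple $n>2M+2$ of $2\ell$.
\item\label{it:per} For $n>2M+2$, the existence of an embedding of $G$ in $\Bn$ depends only on $n$ modulo $\ell$.
\end{enumerate}
\end{cor}

In Section~\ref{sec:finite}, we recast the results of~\cite{GG2,GG3} on finite subgroups in terms of models. In Section~\ref{sec:graphs}, we deduce Theorem~\ref{th:main} from a criterion that holds for the mapping class group of any orientable hyperbolic surface of finite type (Theorem~\ref{th:comb}). The embeddings are obtained by ping-pong on the space of projective measured foliations, a method that is classical for free subgroups~\cite{I}. The idea of twisting by a mapping class that centralises an amalgamated subgroup appears in the combination theorem of Leininger and Reid for Veech groups~\cite{LR}, and Min used pseudo-Anosov maps to embed free products of two finite groups~\cite{Min}. What is added here is the treatment of arbitrary finite edge groups, by a condition that is both necessary and sufficient. Theorem~\ref{th:gamma} is proved in Section~\ref{sec:gamma}, and the corollaries in Section~\ref{sec:cor}.

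\section{The embeddings of finite groups in $\Bn$}\label{sec:finite}

We use the list of finite subgroups of $\SU$ freely. Such a group $F$ is cyclic, binary polyhedral, or a dicyclic group $\dic{4k}$ of order $4k\geq 8$, and it is determined up to conjugacy by its isomorphism class. If $F$ is not cyclic, there are $\ord{\overline F}+2$ singular points. They form three orbits, whose stabilisers in $\overline F$ have orders $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, where $\ord{\overline F}=2k$, $12$, $24$ or $60$ respectively. For $\dic{4k}$, they are the two poles and the $2k$ vertices of a regular equatorial polygon, and each of these vertices is fixed by a half-turn.

Let $\HH$ be the universal covering group of the group of orientation-preserving homeomorphisms of $\St$. The latter group has the homotopy type of $\operatorname{SO}(3)$, so $\HH$ is a double cover that contains $\SU$. Let $\HH_X$ be the stabiliser of $X\in D_n(\St)$. The fibration $\HH_X\to\HH\to D_n(\St)$ identifies $\pi_0(\HH_X)$ with $\pi_1(D_n(\St),X)$, and hence with $\Bn$ up to an inner automorphism. The class of $-1$ is $T_n$, and changes of basepoint correspond to conjugations in $\HH$.

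An $n$-model $(r,X)$ of $F$ thus defines a homomorphism
\begin{equation*}
j\colon F\stackrel{r}{\longrightarrow}\HH_X\longrightarrow\pi_0(\HH_X)\cong\Bn,
\end{equation*}
up to conjugacy. It is injective, because $T_n\neq 1$ and a non-trivial rotation fixes at most two points. For $i\in\brak{0,1,2}$, let $a_i\in\SU$ be the endpoint of the lift, starting at $1$, of the path of rotations about the polar axis with angles from $0$ to $2\pi/(n-i)$. Acting on a regular equatorial $(n-i)$-gon together with $i$ of the poles, $a_i$ represents the conjugacy class of $\alpha_i$, for suitable choices of direction and pole.

We shall twice use the following observation. An isotopy of $\St$ that starts at the identity and commutes with $\overline F$ lifts to a path in $\HH$ that starts at $1$ and commutes with $r(F)$. Indeed, the commutators lie in $\brak{\pm1}$ and vary continuously.

\begin{prop}\label{prop:models}
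Let $n\geq 3$, and let $F$ be a finite group. The above construction is a bijection between the equivalence classes of $n$-models of $F$ and the conjugacy classes of injective homomorphisms $F\to\Bn$.
\end{prop}

\begin{proof}
Given two equivalent models, we may conjugate by $u$ and assume that $r=r'$ and $X\cap\Sigma=X'\cap\Sigma$. Then $X$ and $X'$ contain the same number of regular orbits. Some compactly supported isotopy of the connected surface $(\St\setminus\Sigma)/\overline F$ moves the first set of orbits to the second. It lifts to an isotopy of $\St$ that commutes with $\overline F$ and moves $X$ to $X'$. By the observation, the two homomorphisms are conjugate.

Next, let $F$ be a finite subgroup of $\Bn$. By Nielsen realisation~\cite{K} and uniformisation, its image in the mapping class group is represented, up to conjugacy, by an isomorphic group of rotations that preserves a set $X$ of $n$ points. The preimage of this rotation group in $\SU$ is mapped isomorphically onto $\ang{F,T_n}$ by $j$. So the inclusion of $F$ comes from a model.

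Finally, suppose that $(r,X)$ and $(r',X')$ define conjugate homomorphisms $j$ and $j'$. We use~\cite[Proposition~9]{GG3}, which states that two conjugate powers of $\alpha_1$ are equal, and that two conjugate powers of $\alpha_i$, $i\in\brak{0,2}$, are equal or mutually inverse. Let $g\in F$ have order greater than~$2$. It fixes the same number $i$ of points in $X$ as in $X'$, and its order as a rotation divides $n-i$. The restrictions of the two models to $\ang g$ are therefore equivalent to the models on the above configuration in which $g$ acts as $a_i^m$ and as $a_i^{m'}$ respectively, for some $m,m'$. By the first paragraph, $\alpha_i^m$ and $\alpha_i^{m'}$ are conjugate. Hence $a_i^{m}=a_i^{\pm m'}$, with the positive sign if $i=1$.

It follows that $r$ and $r'$ have the same character, so we may assume that $r=r'$. Each singular point is an eigenline of $r(g)$ for some $g$ as above. If $i\in\brak{0,2}$, it belongs to both of $X$ and $X'$ or to neither. If $i=1$, the eigenlines lying in $X$ and in $X'$ correspond to the same eigenvalue, so they coincide. Thus $X\cap\Sigma=X'\cap\Sigma$.
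\end{proof}

\begin{lem}\label{lem:auto}
Consider an $n$-model of a finite group, and a subgroup $E$ of even order.
\begin{enumerate}[(a)]
\item\label{it:autoa} If $d(E)\geq 2$, or if $d(E)=1$ and $E$ is not cyclic, then $d(H)<d(E)$ for every subgroup $H$ that strictly contains $E$.
\item\label{it:autob} The hypothesis of~(\ref{it:autoa}) holds if $n>\ord E+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $-1\in r(E)$, we have $[\overline H:\overline E]\geq 2$, and so $d(H)\leq c(H)\leq c(E)/2$. By~\eqref{eq:dim}, this is less than $d(E)$ if $\overline E$ is non-trivial. If $\overline E$ is trivial then $n\geq 5$, and $d(H)\leq\max(n/2-1,n/4)<n-3$. This proves~(\ref{it:autoa}).

Now let $n>\ord E+2=2\ord{\overline E}+2$. If $\overline E$ is trivial then $n\geq 5$. If it is cyclic and non-trivial then $c(E)\geq (n-2)/\ord{\overline E}>2$. Otherwise $n$ exceeds the number of singular points of $E$, so $c(E)\geq 1$. This proves~(\ref{it:autob}).
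\end{proof}

\section{The realisation of graphs of finite groups}\label{sec:graphs}

In this section, $S$ is a closed, connected, oriented surface, and $X\subset S$ is a finite set whose complement has negative Euler characteristic. Further, $\Gamma$ is a group with a surjection $\phi$, with finite kernel, onto the mapping class group of $(S,X)$, and $N$ is a normal subgroup of $\Gamma$ of finite index. The group $\Gamma$ acts on the Teichm\"uller space $\TT$ of $(S,X)$, with finite point stabilisers, and on the sphere $\PP$ of projective measured foliations. Fixed point sets are denoted by superscripts.

Let $F$ be a finite subgroup of $\Gamma$. By~\cite{K}, $\phi(F)$ is realised by a group $\overline F$ of automorphisms of $(S,X)$ for some complex structure. Let $S'=S/\overline F$, let $g'$ be its genus, and let $Y\subset S'$ consist of the branch points and the image of $X$. It is classical (see~\cite{Ha}) that $\TT^F$ is a closed complex submanifold of $\TT$, isomorphic to the Teichm\"uller space of $(S',Y)$. In particular, it is non-empty and connected, of complex dimension
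\begin{equation*}
d(F)=3g'-3+\ord Y.
\end{equation*}
If $\Gamma=\Bn$, this agrees with~\eqref{eq:dim}.

\begin{lem}\label{lem:dyn}
Let $F$ be a finite subgroup of $\Gamma$ such that $d(F)\geq 1$.
\begin{enumerate}[(a)]
\item\label{it:sphere} $\PP^F$ is a sphere of dimension $2d(F)-1$. If $H\supseteq F$ is finite and $d(H)<d(F)$ then $\PP^H$ is nowhere dense in $\PP^F$.
\item\label{it:push} If $U$ and $V$ are open subsets of $\PP$ that meet $\PP^F$, there exists $f\in N$ that centralises $F$ and satisfies $f(\PP\setminus V)\subseteq U$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a complex structure as above, and let $\Omega$ be the vector space of quadratic differentials on $S$ that are holomorphic except for at worst simple poles on $X$. By the theorem of Hubbard and Masur~\cite{HM} (see~\cite{Ga} for marked points), taking horizontal foliations is a homeomorphism from the sphere of real rays in $\Omega$ onto $\PP$. It is $\overline F$-equivariant. A linear map of finite order that preserves a ray fixes it pointwise, so $\PP^F$ is the sphere of rays in $\Omega^{F}$. Pulling back identifies the corresponding space of differentials on $(S',Y)$ with $\Omega^F$, which therefore has complex dimension $d(F)$. Choosing the complex structure to be invariant under $H$, we see that $\PP^H$ is the sphere of a proper subspace of $\Omega^F$. This proves~(\ref{it:sphere}). It also shows that pulling back foliations is a homeomorphism from the space $\PP'$ of projective measured foliations of $(S',Y)$ onto $\PP^F$.

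For~(\ref{it:push}), we use the following standard facts~\cite{FLP,I}. Simple closed curves are dense in the space of projective measured foliations. If a foliation has non-zero intersection with a curve $\gamma$, its images under high powers of the Dehn twist about $\gamma$ converge projectively to $\gamma$. The positive powers of a pseudo-Anosov map converge to its attracting fixed point, uniformly on compact sets that miss the repelling one.

Let $U'\subseteq\PP'$ correspond to $U\cap\PP^F$. Since $d(F)\geq 1$, there is a pseudo-Anosov homeomorphism $\psi$ of $(S',Y)$. After conjugating it by a high power of the Dehn twist about a curve in $U'$, we may assume that both of its fixed points lie in $U'$. The group $\pi_1(S'\setminus Y)$ has finitely many subgroups of each finite index. So some power of $\psi$ fixes $Y$ pointwise and lifts to a homeomorphism of $(S,X)$ that normalises $\overline F$. This lift is pseudo-Anosov with respect to the pulled-back foliations, since their one-pronged singularities occur only at unramified points over $Y$, and these belong to $X$. Its two fixed points lie in $U$.

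A preimage of the lift in $\Gamma$ normalises the finite group $\phi^{-1}(\phi(F))$. A suitable high power $f_U$ of this preimage therefore centralises $F$, belongs to $N$, and satisfies $f_U(\PP\setminus U)\subseteq U$. By~(\ref{it:sphere}), we could have shrunk $U$ and $V$ at the outset so that they are disjoint. Defining $f_V$ in the same way, we then have $f_Uf_V(\PP\setminus V)\subseteq f_U(V)\subseteq U$.
\end{proof}

Let $\Lambda$ be a reduced graph of finite groups, and let $G$ be its fundamental group based at a vertex $v_0$. The elements of $G$ are represented by words $g_0e_1g_1\cdots e_kg_k$, where $e_1,\ldots,e_k$ is a closed path at $v_0$ and the $g_i$ belong to the successive vertex groups. The relations are those of the vertex groups, together with $\bar e=e^{-1}$ and $e\,\iota_{\bar e}(g)\,e^{-1}=\iota_e(g)$. Choosing paths from $v_0$ to the other vertices, we regard the $G_v$ as subgroups of $G$. Every finite subgroup of $G$ is conjugate into one of them.

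A \emph{system} consists of homomorphisms $\rho_v\colon G_v\to\Gamma$ and elements $b_e\in\Gamma$ such that
\begin{equation}\label{eq:system}
b_{\bar e}=b_e^{-1}\quad\text{and}\quad b_e\,\rho_{o(\bar e)}(\iota_{\bar e}(g))\,b_e^{-1}=\rho_{o(e)}(\iota_e(g))\quad\text{for all $g\in G_e$}.
\end{equation}
Substitution in words defines a homomorphism $G\to\Gamma$ whose restriction to $G_v$ is conjugate to $\rho_v$, and every homomorphism arises in this way. We put $E_e=\rho_{o(e)}(\iota_e(G_e))$. Suppose that we select one edge $e$ from each pair $\brak{e,\bar e}$, replace $b_e$ by $f_eb_e$, where $f_e$ centralises $E_e$, and replace $b_{\bar e}$ by $(f_eb_e)^{-1}$. The result is again a system, which we call a \emph{twist} of the first.

The hypothesis that $\Lambda$ is reduced will be used in the following form.
\begin{enumerate}
\item[($\ast$)] Let $E$ be the stabiliser of an edge of the Bass--Serre tree, and let $A$ and $A'$ be those of its endpoints. Either $E$ is a proper subgroup of both $A$ and $A'$, or $E=A=A'$ and the edge projects to a loop of $\Lambda$.
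\end{enumerate}
This holds because $\ord A=\ord{A'}$ in the case of a loop.

\begin{thm}\label{th:comb}
Let $\rho\colon G\to\Gamma$ be a homomorphism that is injective on the vertex groups, and put $d(H)=d(\rho(H))$ for finite subgroups $H$ of $G$. The following are equivalent.
\begin{enumerate}[(a)]
\item\label{it:inj} There is an injective homomorphism $\rho'\colon G\to\Gamma$, congruent to $\rho$ modulo $N$, whose restriction to each vertex group is conjugate to that of $\rho$.
\item\label{it:cond} Condition~\eqref{eq:adm} holds for every oriented edge.
\end{enumerate}
\end{thm}

\begin{proof}
Assume~(\ref{it:inj}), and identify $G$ with $\rho'(G)$, which does not change the dimensions. Let $E$, $A$ and $A'$ be as in~($\ast$). If $E=A=A'$ then $E$ is normalised by a conjugate of the stable letter of the loop, which has infinite order. So $\TT^E$ is not a single point, $d(E)\geq 1$, and there is no subgroup $H$ to consider.

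Otherwise, let $E\subsetneq H\subseteq A$. If $\ang{H,A'}$ were finite, it would fix a vertex of the tree. According to the side of the edge on which this vertex lies, either $H$ or $A'$ would fix the edge, which is not the case. Thus $\ang{H,A'}$ is infinite, and $\TT^H$ and $\TT^{A'}$ are disjoint. Both are non-empty subsets of $\TT^E$. So $\TT^H$ is a proper closed submanifold of the connected manifold $\TT^E$, and $d(E)>d(H)\geq 0$. This proves~(\ref{it:cond}).

Conversely, assume~(\ref{it:cond}), and represent $\rho$ by a system. We may suppose that $\Lambda$ has an edge. Fix a vertex $v$, and let $F_v=\rho_v(G_v)$. We claim that there are a point $x_v\in\PP$ and open sets $U_e\subset\PP$, one for each edge $e$ with origin $v$, such that:
\begin{enumerate}[(i)]
\item $U_e$ is invariant under $E_e$ and meets $\PP^{E_e}$;
\item the sets $gU_e$, where $o(e)=v$ and $g\in F_v/E_e$, are pairwise disjoint and do not contain $x_v$.
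\end{enumerate}
To see this, let $K_1,\ldots,K_s$ be the distinct subgroups of $F_v$ of the form $E_e$. By~\eqref{eq:adm} and Lemma~\ref{lem:dyn}(\ref{it:sphere}), infinitely many points of $\PP$ have stabiliser in $F_v$ equal to $K_i$. Choose such points $p_1,\ldots,p_s$ in distinct $F_v$-orbits, and choose $x_v$ outside these orbits. There are $K_i$-invariant open neighbourhoods $W_i$ of $p_i$ such that the sets $gW_i$, $1\leq i\leq s$, $g\in F_v/K_i$, are pairwise disjoint and miss $x_v$. As $\PP^{K_i}$ is a sphere of positive dimension, $W_i$ contains infinitely many pairwise disjoint open sets that meet $\PP^{K_i}$. We make each of them invariant by intersecting it with its $K_i$-translates, and we assign distinct ones to the countably many edges with $E_e=K_i$. This proves the claim.

Select one edge $e$ from each pair $\brak{e,\bar e}$. By~\eqref{eq:system}, both $U_e$ and $b_eU_{\bar e}$ meet $\PP^{E_e}$. Lemma~\ref{lem:dyn}(\ref{it:push}) provides $f_e\in N$ that centralises $E_e$ and maps $\PP\setminus b_eU_{\bar e}$ into $U_e$. The corresponding twist $(\rho_v,b'_e)$ satisfies
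\begin{equation}\label{eq:ping}
b'_e(\PP\setminus U_{\bar e})\subseteq U_e.
\end{equation}
Taking complements, we see that~\eqref{eq:ping} holds for $\bar e$ too, and hence for every oriented edge. Let $\rho'$ be the homomorphism defined by the twisted system. It remains only to prove that $\rho'$ is injective.

It is injective on $G_{v_0}$. Any other element of $G$ is represented by a word $w=g_0e_1g_1\cdots e_kg_k$ with $k\geq 1$, in which $g_i\notin\iota_{\bar e_i}(G_{e_i})$ whenever $e_{i+1}=\bar e_i$. We apply $\rho'(w)$ to $x=x_{v_0}$ one letter at a time, omitting the $\rho_v$ from the notation. By~(ii), $g_kx\notin U_{\bar e_k}$, so $b'_{e_k}g_kx\in U_{e_k}$ by~\eqref{eq:ping}. For $1\leq i<k$, the set $g_iU_{e_{i+1}}$ is disjoint from $U_{\bar e_i}$ by~(ii), so $b'_{e_i}g_iU_{e_{i+1}}\subseteq U_{e_i}$. We conclude that $\rho'(w)x\in g_0U_{e_1}$. This set does not contain $x$, and so $\rho'(w)\neq 1$.
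\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\Gamma=N=\Bn$. By Proposition~\ref{prop:models}, an embedding of $G$ determines an $n$-structure on $\Lambda$, which is admissible by Theorem~\ref{th:comb}. Conversely, an $n$-structure yields injective homomorphisms $\rho_v$, and Proposition~\ref{prop:models} provides elements $b_e$ that satisfy~\eqref{eq:system}. If the structure is admissible, Theorem~\ref{th:comb} turns the resulting homomorphism into an embedding.
\end{proof}

\section{The virtually free subgroups of $\Gn$}\label{sec:gamma}

We abbreviate $\Gn$ to $\Gamma_2$, and we write $C(E)$ for the centraliser of a subgroup $E$ in $\Bn$. Let $\xi_2$ and $\xi'$ be the reductions of $\xi$ modulo $2$ and modulo $n-1$. Thus $\xi_2(b)$ is the parity of the permutation of $b$. If $n$ is even, then $\Z_{2(n-1)}=\Z_2\times\Z_{n-1}$, $\xi=(\xi_2,\xi')$, and every subgroup of $\Z_{2(n-1)}$ is the product of its two projections.

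\begin{lem}\label{lem:even}
The embedding $j$ defined by an $n$-model of $F$ takes values in $\Gamma_2$ if and only if the model is even.
\end{lem}

\begin{proof}
We have $\xi(T_n)=n(n-1)$, which vanishes exactly when $n$ is even. Let $g\in F$ have order greater than $2$ and fix $i$ points of $X$. As in the proof of Proposition~\ref{prop:models}, $j(g)$ is conjugate to $\alpha_i^m$, where $n-i$ does not divide $m$. If $i=1$ then $\xi(j(g))=mn$, which is non-zero modulo $n-1$. Otherwise $\xi(j(g))=m(n-1)$ has order at most $2$. It then vanishes if $g$ has odd order, and if $n$ is even, it vanishes exactly when the permutation of $g$ is even. The lemma follows.
\end{proof}

Counting transpositions, we obtain the following property.
\begin{enumerate}
\item[($\dagger$)] In an even $n$-model, the two fixed points of a half-turn lie outside $X$ if $n\equiv 0\bmod 4$, and in $X$ if $n\equiv 2\bmod 4$.
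\end{enumerate}

A twist changes $\xi(b_e)$ by an arbitrary element of $\xi(C(E_e))$. The next lemma limits the cases in which this freedom is not enough to bring $b_e$ into $\Gamma_2$.

\begin{lem}\label{lem:cent}
Let $E$ be a finite subgroup of $\Gamma_2$ such that $d(E)\geq 1$.
\begin{enumerate}[(a)]
\item\label{it:cyc} If $E$ is cyclic, and in particular if $n$ is odd, then $\xi(C(E))=\Z_{2(n-1)}$.
\item\label{it:two} If $n$ is even then $\xi_2(C(E))=\Z_2$, unless $E$ contains a copy of $\quat$.
\item\label{it:odd} If $n$ is even then $\xi'(C(E))=\Z_{n-1}$, unless $n\equiv 10\bmod 12$ and $E\cong\dic{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a model of $E$, and let $h=\ord{\overline E}$. We may assume that $h\geq 2$, since otherwise $E$ is central. By the observation preceding Proposition~\ref{prop:models}, any braiding of the regular orbits of $X$ in $(\St\setminus\Sigma)/\overline E$ lifts to an element of $C(E)$.

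If $c(E)\geq 2$, an elementary exchange of two of these orbits lifts to $h$ disjoint elementary exchanges, so $h\in\xi(C(E))$. In any case $c(E)\geq 1$, and we may move one regular orbit once around a singular orbit, whose stabilisers have order $s$, say. The lift is supported in $h/s$ disjoint discs, in each of which $s$ points turn through an angle $2\pi/s$ about the centre. The $s$th power of the braid in such a disc is the full twist on $s+1$ strings if the centre belongs to $X$, and on $s$ strings if not. Hence
\begin{equation}\label{eq:values}
\frac hs\,(s\pm1)\in\xi(C(E)),
\end{equation}
where the sign is positive if and only if the singular orbit lies in $X$.

If $E$ is cyclic then $c(E)\geq 2$, so $\xi(C(E))$ contains $h$ and one of $h\pm 1$. If $n$ is odd then $E$ has odd order and so is cyclic. This proves~(\ref{it:cyc}). A non-cyclic $E$ that contains no copy of $\quat$ is isomorphic to $\dic{4k}$ with $k$ odd. Then~\eqref{eq:values} with $s=2$ gives $k$ or $3k$, which proves~(\ref{it:two}).

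Suppose that $n$ is even and $\xi'(C(E))\neq\Z_{n-1}$. Then $E$ is not cyclic, and some odd prime $p$ divides $n-1$ and all of the integers obtained above. If $h=12$ or $24$, the value $s=3$ gives a power of $2$. If $h=60$, the values $s=3$ and $s=5$ give one of $40,80$ and one of $48,72$. So $E$ is not binary polyhedral, and $E\cong\dic{4k}$. Now $p$ divides $2(k\pm1)$, and therefore it does not divide $h=2k$. It follows that $c(E)=1$, that $p=3$, and that the sign in~\eqref{eq:values} is positive for both equatorial orbits. So $X$ consists of one regular orbit, the $2k$ equatorial singular points, and possibly the poles. By~($\dagger$), $n=4k+2$. Since $3$ divides $n-1$, this proves~(\ref{it:odd}).
\end{proof}

The exception in~(\ref{it:two}) gives rise to the colourings.

\begin{lem}\label{lem:eps}
If $n$ is even, $\Gamma_2$ has an $n$-colouring $\epsilon$ such that $\epsilon(bQb^{-1})=\epsilon(Q)+\xi_2(b)$ for all $b\in\Bn$ and all oriented quaternion subgroups $Q$ of $\Gamma_2$.
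\end{lem}

\begin{proof}
For $\quat$ or a generalised quaternion group, every singular point is fixed by a half-turn. By~($\dagger$), an even model of such a group is thus determined up to equivalence by $r$. All injective homomorphisms $\quat\to\SU$ are conjugate, so by Proposition~\ref{prop:models}, all injective homomorphisms $\quat\to\Gamma_2$ are conjugate in $\Bn$. Hence $\Bn$ permutes the oriented quaternion subgroups $Q$ of $\Gamma_2$ transitively, and the stabiliser of $Q$ is an extension of $A_4\subset\operatorname{Aut}(\quat)\cong S_4$ with kernel $C(Q)$.

We claim that $\xi_2$ vanishes on $C(Q)$. Let $(r,X)$ be a model of $Q$, and let $b\in C(Q)$. The permutation of $X$ induced by $b$ commutes with $\overline Q\cong\Z_2\times\Z_2$. On $X\setminus\Sigma$, it is a product of exchanges of two orbits (four transpositions each) and of translations of single orbits (two transpositions each), so it is even there. This settles the case $n\equiv 0\bmod 4$.

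If $n\equiv 2\bmod 4$ then $\Sigma\subseteq X$, and $b$ preserves the pair $\brak{p,p'}$ of fixed points of each $x\in Q$ of order $4$. Suppose that it exchanges them. Forgetting one string, we find that the $(n-1)$-models $(r,X\setminus\brak p)$ and $(r,X\setminus\brak{p'})$ of $\ang x$ define conjugate embeddings in $B_{n-1}(\St)$. But these models are not equivalent, because a matrix that commutes with $r(x)$ preserves each of its eigenlines. This contradicts Proposition~\ref{prop:models}. So $b$ fixes $\Sigma$ pointwise, and the claim is proved.

As $A_4$ has no subgroup of index $2$, $\xi_2$ vanishes on the stabiliser of $Q$. There is therefore a map $\epsilon$ with the stated transformation rule, and it is invariant under conjugation in $\Gamma_2$.

It remains to check~\eqref{eq:colour} for $x,y\in\Gamma_2$. We may assume that $\ang{x,y}$ is given by an even model in which $r(x)=\operatorname{diag}(\zeta,\zeta^{-1})$, with $\zeta$ a primitive $q$th root of unity, and in which $y$ acts by $z\mapsto 1/z$. The singular points are $0$, $\infty$ and the $q$th roots of unity, and regular orbits have $q$ points. Let $m=\lfloor n/q\rfloor$. By~($\dagger$), $n$ is equal to $qm$ or $qm+2$, and up to equivalence we have
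\begin{equation}\label{eq:polygon}
X=\brak{z: z^{qm}=-1}\quad\text{or}\quad X=\brak{z: z^{qm}=1}\cup\brak{0,\infty}
\end{equation}
respectively. Let $u=\operatorname{diag}(\eta,\eta^{-1})$, where $\eta^2=\zeta$. This matrix commutes with $r(x)$ and conjugates $r(y)$ to $r(xy)$. It acts by $z\mapsto\zeta z$, so it preserves $X$ and permutes it as a product of $m$ cycles of length $q$. The braid $b$ that it represents thus conjugates $Q(x^{q/4},y)$ to $Q(x^{q/4},xy)$, and $\xi_2(b)=m \bmod 2$, as required.
\end{proof}

The next lemma will show that the exception in Lemma~\ref{lem:cent}(\ref{it:odd}) causes no obstruction.

\begin{lem}\label{lem:theta}
Let $n\equiv 10\bmod 12$, and let $\mathcal D$ be the set of subgroups of $\Gamma_2$ isomorphic to $\dic{n-2}$. Then $J=\xi'(C(E))$ is the same for all $E\in\mathcal D$, and there is a map $\theta\colon\mathcal D\to\Z_{n-1}/J$ such that $\theta(bEb^{-1})=\theta(E)+\xi'(b)$ for all $b\in\Bn$. Further, $\theta(E)=\theta(E')$ whenever $E$ and $E'$ lie in a common finite subgroup of $\Gamma_2$.
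\end{lem}

\begin{proof}
Write $n=4k+2$. In an even model of $\dic{4k}$, the $2k$ equatorial singular points belong to $X$ by~($\dagger$). So do the poles, since regular orbits have $2k\geq 4$ points. By Proposition~\ref{prop:models}, the elements of $\mathcal D$ are conjugate in $\Bn$, so $J$ is well defined. The same proposition shows that the normaliser $R$ of $E\in\mathcal D$ in $\Bn$ induces the same automorphisms of $E$ as the normaliser of $r(E)$ in $\SU$. The latter group is $\dic{8k}$ if $k\geq 3$, and the binary octahedral group if $k=2$. So $R/(E\cdot C(E))$ is isomorphic to $\Z_2$ or $S_3$, and has no non-trivial Abelian quotient of odd order. Hence $\xi'(R)=J$, and $\theta$ exists.

Let $E\neq E'$ be elements of $\mathcal D$ contained in a finite subgroup $F$ of $\Gamma_2$, and take a model of $F$. As $n\equiv 1\bmod 3$, a rotation of order $3$ would fix exactly one point of $X$. So $F$ is not binary polyhedral, and $F\cong\dic{4l}$, where $l>k$ is a multiple of $k$. Its $2l$ equatorial singular points belong to $X$ by~($\dagger$). This forces $l=2k$, and $X$ consists of a regular $4k$-gon and the poles. Now $E$ and $E'$ are the two dicyclic subgroups of $F$ of index $2$. They are exchanged by the rotation $a_2$ of this polygon, and $\xi'(\alpha_2)=0$. Thus $\theta(E)=\theta(E')$.
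\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
An embedding of $G$ in $\Gamma_2$ determines an admissible $n$-structure, whose models are even by Lemma~\ref{lem:even}. If $n$ is even, $\epsilon$ restricts to an $n$-colouring of $G$. If $n$ is odd, $G$ has no quaternion subgroup, and there is nothing to colour.

Conversely, suppose that we are given an admissible $n$-structure consisting of even models, and an $n$-colouring $\chi$ of $G$. As in the proof of Theorem~\ref{th:main}, we obtain a system $(\rho_v,b_e)$, and $\rho_v(G_v)\subset\Gamma_2$ for all $v$. It suffices to arrange that
\begin{equation}\label{eq:goal}
\xi(b_e)\in\xi(C(E_e))\quad\text{for every edge $e$.}
\end{equation}
Indeed, a twist then yields a system with values in $\Gamma_2$, and Theorem~\ref{th:comb} with $N=\Gamma_2$ gives the required embedding. If $n$ is odd,~\eqref{eq:goal} holds by Lemma~\ref{lem:cent}(\ref{it:cyc}). So let $n$ be even.

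Let $v$ be a vertex such that $G_v$ contains a copy of $\quat$. We claim that $\delta_v(Q)=\epsilon(\rho_v(Q))-\chi(Q)$ is independent of the oriented quaternion subgroup $Q$ of $G_v$. The map $\delta_v$ is invariant under conjugation in $G_v$, and it takes the same value on the two oriented subgroups that appear in~\eqref{eq:colour}. The case $q=4$ shows that it does not depend on the orientation. A Sylow $2$-subgroup of $G_v$ is of the form $\ang{x,y}$, with $x$ and $y$ as in~\eqref{eq:colour}, and every copy of $\quat$ in $G_v$ is conjugate to $\ang{x^{q/4},y}$ or to $\ang{x^{q/4},xy}$. The claim follows.

Given elements $w_v\in\Bn$, we may replace $\rho_v$ by $w_v\rho_vw_v^{-1}$ and $b_e$ by $w_{o(e)}b_ew_{o(\bar e)}^{-1}$. The values $\xi_2(w_v)$ and $\xi'(w_v)$ may be prescribed independently. By the claim and Lemma~\ref{lem:eps}, we may choose the first so that $\epsilon(\rho_v(Q))=\chi(Q)$ for all oriented quaternion subgroups $Q$ of $G_v$. If $n\equiv 10\bmod 12$, Lemma~\ref{lem:theta} allows us to choose the second so that $\theta$ vanishes on all elements of $\mathcal D$ contained in $\rho_v(G_v)$.

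Now consider an edge $e$. If $G_e$ has an oriented quaternion subgroup $Q$, then $\iota_e(Q)$ and $\iota_{\bar e}(Q)$ are conjugate in $G$, and so have the same colour. By~\eqref{eq:system} and Lemma~\ref{lem:eps}, $\xi_2(b_e)=0$. If $G_e$ has no such subgroup then $\xi_2(C(E_e))=\Z_2$. In both cases, $\xi_2(b_e)\in\xi_2(C(E_e))$. Similarly, if $n\equiv 10\bmod 12$ and $G_e\cong\dic{n-2}$, then $\theta(E_e)=\theta(E_{\bar e})=0$, so $\xi'(b_e)\in J=\xi'(C(E_e))$. In all other cases, $\xi'(C(E_e))=\Z_{n-1}$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:quat} and~\ref{cor:stable}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:quat}]
The singular points of $\quat$ form three pairs, which are permuted by $\operatorname{Out}(\quat)\cong S_3$ in the natural way. An $n$-model is determined up to equivalence by the set of pairs that lie in $X$. If there are $t$ of them then $n=4d+2t$, where $d$ is the dimension, so $n$ must be even. The model is even if and only if $t\in\brak{0,3}$, and this is also the condition for its class to be invariant under an automorphism of order $3$. For each even $n\geq 4$ there is exactly one such class, and it has $d\geq 1$ if and only if $n\neq 6$. If $n=6$, the other three classes have $t=d=1$, and each transposition in $S_3$ fixes one of them.

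For~(\ref{it:semi}), take the graph with one vertex, with group $\quat$, and one loop for each element of a basis of $L$. An admissible $n$-structure is a model with $d\geq 1$ whose class is $W$-invariant, which gives the first statement. The group $G$ has just two oriented quaternion subgroups. They are conjugate if and only if $\ord W$ is even, and~\eqref{eq:colour} says that their colours differ by $\lfloor n/4\rfloor$. So an $n$-colouring exists if and only if $\ord W$ is odd or $\lfloor n/4\rfloor$ is even. Theorem~\ref{th:gamma} now gives the second statement.

For~(\ref{it:b4}), we use~\eqref{eq:b4}. The restriction to $\quat$ of a model of $T^\ast$ has $t\in\brak{0,3}$, so $n$ must be even and different from $6$. Conversely, let $n=4d+2t$, where $t\in\brak{0,3}$ and $d\geq 1$. Both factors preserve the six singular points of $\quat$. Away from these points, $T^\ast$ has two orbits of size $4$ and its other orbits have size $12$, while $\quat[16]$ has one orbit of size $4$ and its other orbits have size $8$. So each factor has an invariant set of $4d$ further points, and we obtain an $n$-structure. It is admissible by Lemma~\ref{lem:auto}(\ref{it:autoa}).

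The group $T^\ast$ has no subgroup of index $2$, so it always acts by even permutations. As $n$ is even, its models are therefore even if and only if $n\not\equiv 1\bmod 3$. By the proof of Lemma~\ref{lem:eps} with $q=8$, an even model of $\quat[16]$ requires $n\equiv 0,2\bmod 8$. For these $n$, the model~\eqref{eq:polygon} is even, since its rotation group is generated by half-turns and these act by even permutations. Together, the two congruence conditions say that $n\equiv 0,2,8,18\bmod 24$. When they hold, both factors embed in $\Gamma_2$, and after conjugating one of the embeddings in $\Bn$, they agree on $\quat$. We apply Theorem~\ref{th:comb}, with $N=\Gamma_2$, to the resulting homomorphism $B_4(\St)\to\Gamma_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Suppose that $G$ embeds in $\Bn$. Then it has at most one element of order $2$. The representations $r$ of the vertex groups in the associated $n$-structure are conjugate on edge groups, so they define a homomorphism $G\to\SU$ that is injective on finite subgroups. This proves the necessity in~(\ref{it:some}).

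For the remaining statements, we may assume that $G$ has at most one element of order $2$. Let $G^+=G$ if there is one, and let $G^+=G\times\Z_2$ otherwise. An embedding of $G$ in $\Bn$ extends to an embedding of $G^+$ by means of $T_n$. Likewise, a homomorphism to $\SU$ with torsion-free kernel extends by means of $-1$, and the kernel remains torsion free.

Let $\Lambda$ be a reduced decomposition of $G^+$, and let $z$ be the unique, and hence central, element of order $2$. Its fixed set in the Bass--Serre tree is a non-empty invariant subtree. If an edge had just one endpoint in this subtree, the stabiliser of the other endpoint would fix the edge. By~($\ast$), the two endpoints would have the same stabiliser, which is absurd. So $z$ acts trivially, and all edge groups have even order, at most $2M$. By Lemma~\ref{lem:auto}, every $n$-structure on $\Lambda$ is admissible if $n>2M+2$.

Let $F$ be a vertex group. Then $\ord{\overline F}$ divides $\ell$ and is at most $M$. An equivalence class of $n$-models of $F$ is specified by $r$ and an invariant subset $A$ of $\Sigma$, subject only to the conditions $n\equiv\ord A\bmod\ord{\overline F}$ and $n\geq\ord A$. The second condition is automatic for $n>2M+2$, and the classes of the restrictions to subgroups depend only on $r$ and $A$. This proves~(\ref{it:per}).

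Finally, suppose that $G^+\to\SU$ has torsion-free kernel, and that $n>2M+2$ is a multiple of $2\ell$. Restrict this homomorphism to the vertex groups, and take $A=\varnothing$ for each of them. We obtain an admissible $n$-structure in which each set $X$ is a union of an even number of regular orbits, so the models are even. The integers $\lfloor n/q\rfloor$ in~\eqref{eq:colour} are even too, so the zero map is an $n$-colouring. By Theorem~\ref{th:gamma}, $G^+$ embeds in $\Gn$, which completes the proof of~(\ref{it:some}).
\end{proof}

\begin{rem}
Taking $\phi$ to be the identity in Theorem~\ref{th:comb} reduces the realisation problem for virtually free subgroups of the mapping class group of $(S,X)$, in any genus, to the topological classification of finite group actions on $(S,X)$. Our argument uses the orientability of $S$, and we make no claim about the braid groups of the projective plane.
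\end{rem}

\begin{thebibliography}{GJM}

\bibitem[A]{A} E.~Artin, Theorie der Z\"opfe, \emph{Abh.\ Math.\ Sem.\ Univ.\ Hamburg} \textbf{4} (1925), 47--72.

\bibitem[CS]{CS} L.~Chen and N.~Salter, Section problems for configurations of points on the Riemann sphere, \emph{Algebr.\ Geom.\ Topol.} \textbf{20} (2020); arXiv:1807.10171.

\bibitem[FvB]{FvB} E.~Fadell and J.~Van Buskirk, The braid groups of $E^2$ and $S^2$, \emph{Duke Math.~J.} \textbf{29} (1962), 243--257.

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67}, 1979.

\bibitem[Ga]{Ga} F.~P.~Gardiner, Measured foliations and the minimal norm property for quadratic differentials, \emph{Acta Math.} \textbf{152} (1984), 57--76.

\bibitem[GVB]{GVB} R.~Gillette and J.~Van Buskirk, The word problem and consequences for the braid groups and mapping class groups of the $2$-sphere, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{131} (1968), 277--296.

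\bibitem[GG1]{GG1} D.~L.~Gon\c{c}alves and J.~Guaschi, The quaternion group as a subgroup of the sphere braid groups, \emph{Bull.\ London Math.\ Soc.} \textbf{39} (2007), 232--234.

\bibitem[GG2]{GG2} D.~L.~Gon\c{c}alves and J.~Guaschi, The classification and the conjugacy classes of the finite subgroups of the sphere braid groups, \emph{Algebr.\ Geom.\ Topol.} \textbf{8} (2008), 757--785.

\bibitem[GG3]{GG3} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The classification of the virtually cyclic subgroups of the sphere braid groups}, SpringerBriefs in Mathematics, 2013; arXiv:1110.6628.

\bibitem[GJM]{GJM} J.~Guaschi, D.~Juan-Pineda and S.~Mill\'an L\'opez, \emph{The lower algebraic $K$-theory of virtually cyclic subgroups of the braid groups of the sphere and of $\Z[B_4(\St)]$}, SpringerBriefs in Mathematics, 2018; arXiv:1209.4791.

\bibitem[Ha]{Ha} W.~J.~Harvey, On branch loci in Teichm\"uller space, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{153} (1971), 387--399.

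\bibitem[HM]{HM} J.~Hubbard and H.~Masur, Quadratic differentials and foliations, \emph{Acta Math.} \textbf{142} (1979), 221--274.

\bibitem[I]{I} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl.\ Math.\ Monogr.\ \textbf{115}, Amer.\ Math.\ Soc., 1992.

\bibitem[KPS]{KPS} A.~Karrass, A.~Pietrowski and D.~Solitar, Finite and infinite cyclic extensions of free groups, \emph{J.~Austral.\ Math.\ Soc.} \textbf{16} (1973), 458--466.

\bibitem[K]{K} S.~P.~Kerckhoff, The Nielsen realization problem, \emph{Ann.\ of Math.} \textbf{117} (1983), 235--265.

\bibitem[LR]{LR} C.~J.~Leininger and A.~W.~Reid, A combination theorem for Veech subgroups of the mapping class group, \emph{Geom.\ Funct.\ Anal.} \textbf{16} (2006), 403--436.

\bibitem[Mi]{Min} H.~Min, Hyperbolic graphs of surface groups, \emph{Algebr.\ Geom.\ Topol.} \textbf{11} (2011); arXiv:0801.3696.

\bibitem[Mu]{M} K.~Murasugi, Seifert fibre spaces and braid groups, \emph{Proc.\ London Math.\ Soc.} \textbf{44} (1982), 71--84.

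\bibitem[Sc]{Sc} G.~P.~Scott, An embedding theorem for groups with a free subgroup of finite index, \emph{Bull.\ London Math.\ Soc.} \textbf{6} (1974), 304--306.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[St]{St} M.~Stukow, Conjugacy classes of finite subgroups of certain mapping class groups, \emph{Turkish J.\ Math.} \textbf{28} (2004), 101--110.

\end{thebibliography}

\end{document}
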